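\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\go}{\omega}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\nonM}{\operatorname{non}(\mathcal{M})}
\newcommand{\nonN}{\operatorname{non}(\mathcal{N})}
\newcommand{\MA}{\mathrm{MA}(\aleph_1)}
\newcommand{\setm}[2]{\{#1\mid#2\}}

\begin{document}

\title[An automorphism with no Borel realization]
{A measure algebra automorphism\\ with no Borel realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every automorphism of the measure algebra of $\{0,1\}^\kappa$, or of
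$[0,1]^\kappa$, is known to be induced by a bijection which is Baire
measurable in both directions. We show that ``Baire'' cannot be replaced by
``Borel''. For every $\kappa>2^{\aleph_0}$, there is a measure-preserving
involution which is induced by no Borel measurable map, and even by no
universally measurable map. For $\kappa=\aleph_1$ the question is
independent of ZFC. Under the Continuum Hypothesis, all automorphisms are
induced by Borel automorphisms exactly when $\kappa\leq\aleph_1$.
\end{abstract}

\maketitle

\section*{Introduction}

An automorphism of a measure algebra acts on sets modulo null sets. A
\emph{point realization theorem} says that it comes from a transformation of
the underlying space. For a Borel probability measure on a compact metrizable
space, such a theorem goes back to von~Neumann~\cite{vN}, and the
transformation can be taken Borel measurable in both directions.

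A nonmetrizable compact space carries two natural $\sigma$-algebras. The
Baire sets are generated by the continuous real functions, and the Borel sets
by the open sets. Maharam~\cite{Mah} proved a point realization theorem for
the product measure on an arbitrary power of the unit interval.
Choksi extended it to all finite Baire measures on cubes~\cite{ChI,ChII}, and
then on compact groups~\cite{ChG}. For Haar measure, the transformation
obtained in~\cite{ChG} is measurable with respect to the \emph{completion} of
the Borel $\sigma$-algebra. Graf~\cite{Graf} obtained bijections, Baire
measurable in both directions, for all $\sigma$-ideals on products of Polish
spaces that satisfy a Fubini condition.

These results leave open whether von~Neumann's theorem holds for uncountable
products as it stands, that is, with a Borel measurable transformation. We
know of no earlier answer for any uncountable power of $\{0,1\}$ or of $[0,1]$.

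\begin{mainthm}
Let $K$ be a compact metrizable space with at least two points, endowed with
a Borel probability measure of full support. Denote by $\fB_\kappa$ the
measure algebra of the product measure on $K^\kappa$.
\begin{enumerate}
\item For every $\kappa>2^{\aleph_0}$, some measure-preserving involution
of $\fB_\kappa$ is induced by no Borel measurable map
$K^\kappa\to K^\kappa$, and even by no universally measurable one.
\item Under Martin's Axiom $\MA$, the conclusion of \textup{(i)} holds for
every uncountable~$\kappa$.
\item If there is a nonmeager set of reals of cardinality $\aleph_1$, then
every automorphism of $\fB_{\go_1}$ is induced by a Borel automorphism
of $K^{\go_1}$.
\end{enumerate}
\end{mainthm}

The terminology is explained in Section~\ref{S:Basic}. By~(i), the question
has a negative answer in ZFC, already for Haar measure on the group
$\{0,1\}^\kappa$. By~(ii) and~(iii), its smallest instance is undecidable.
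Under the Continuum Hypothesis the bound in~(i) is sharp
(Corollary~\ref{C:Main}). Sharper forms of~(i) and~(ii) are given in
Theorem~\ref{T:Main}. We do not decide in ZFC the range
$\aleph_2\leq\kappa\leq2^{\aleph_0}$.

Our involution applies one discontinuous transformation of $K$ in every
coordinate. It is not enough to check that this particular point map fails
to be Borel. Each coordinate of a realization may be altered on a null set of
its own, and uncountably many null sets may cover the whole space. In fact,
(iii) is proved by making such alterations.

For~(i), we attach to each coordinate a countable support, which determines a
null set containing all its alterations. We then select uncountably many
coordinates whose supports do not interfere with one another, by the
pressing-down argument familiar from the $\Delta$-system theorem of Erd\H{o}s
and Rado~\cite{ErRa}. This yields a compact set on which none of the selected
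coordinates has been altered, and the obstruction is found there. The proof
of~(iii) combines the Baire realization theorem with a covering property of
closed null sets due to Bartoszy\'nski and Shelah~\cite{BaSh}.

\section{Basic concepts}\label{S:Basic}

A \emph{Radon measure} on a compact Hausdorff space is the completion of a
Borel probability measure which is inner regular with respect to the compact
sets. A set is \emph{universally measurable} if it is measurable for every
Radon measure. A map is \emph{Borel measurable} (resp., \emph{universally
measurable}) if the preimage of each open set is Borel (resp., universally
measurable). Continuous images of Radon measures are Radon. Hence, for a
continuous map between compact Hausdorff spaces, the preimage of a universally
measurable set is universally measurable.

Let $L=\prod_{i\in I}L_i$ be a product of compact metrizable spaces. For
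$J\subseteq I$ we put $L_J=\prod_{i\in J}L_i$, and for $A\subseteq L_J$ we put
\[
\widehat{A}=\setm{x\in L}{x\res J\in A}.
\]
Sets of this form are \emph{determined by~$J$}. The \emph{Baire sets} of $L$
are the sets $\widehat{A}$ with $J$ countable and $A$ Borel. A map is
\emph{Baire measurable} if preimages of Baire sets are Baire. A \emph{Borel}
(resp., \emph{Baire}) \emph{automorphism} is a bijection which is Borel
(resp., Baire) measurable together with its inverse.

A product of Borel probability measures on the $L_i$ extends uniquely to a
Radon measure on $L$, the \emph{Radon product}, see \cite[Section~417]{Frem}.
The next lemma is essentially due to Kakutani~\cite{Kak}.

\begin{lemma}\label{L:Supp}
Let $\lambda$ be the Radon product of Borel probability measures of full
support on the spaces $L_i$.
\begin{enumerate}
\item For every compact $C\subseteq L$, there are a countable $J\subseteq I$
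and compact sets $C_0\subseteq C_1\subseteq L_J$ such that
$\widehat{C}_0\subseteq C\subseteq\widehat{C}_1$ and $C_1\setminus C_0$ is null.
\item For every measurable $B\subseteq L$, there are a countable
$J\subseteq I$ and Borel sets $A,G\subseteq L_J$ such that $G$ is conull and
$B\cap\widehat{G}=\widehat{A}\cap\widehat{G}$. In particular, every null set is
contained in a null Baire set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $n>0$, choose a finite union $U_n\supseteq C$ of basic open boxes
with $\lambda(U_n\setminus C)<1/n$. Let $J$ be a countable set that determines
all the $U_n$, and let $C_1$ be the projection of $C$ to $L_J$. Then
$C\subseteq\widehat{C}_1\subseteq\bigcap_nU_n$, so $\widehat{C}_1\setminus C$ is
null. Let $C_0$ be the set of points of $L_J$ all of whose neighborhoods meet
$C_1$ in positive measure. It is a compact subset of $C_1$, and
$C_1\setminus C_0$ is null.

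Suppose that $x\in\widehat{C}_0\setminus C$. Choose an open box
$W\times W'\subseteq L_J\times L_{I\setminus J}$ containing $x$ and disjoint
from $C$. Then $(W\cap C_1)\times W'$ is a subset of $\widehat{C}_1\setminus C$
of positive measure, a contradiction.

(ii) Choose countably many compact sets, each contained in $B$ or disjoint
from~$B$, with conull union. Apply~(i) to all of them, with a common $J$. Let
$G$ be the union of the resulting sets $C_0$, and let $A$ be the union of those
that come from subsets of~$B$.
\end{proof}

From now on, we fix a space $K$ as in the main theorem and denote its measure
by~$\nu$. For infinite $I$, the measure space $K^I$ can be identified with
$(K^\go)^I$, and the product measure on $K^\go$ has no atoms. \emph{We may
therefore assume that $\nu$ has no atoms.} We shall use the fact that any
atomless Borel probability measure on a standard Borel space is Borel
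isomorphic to Lebesgue measure on $[0,1)$, see \cite[Theorem~17.41]{Kech}.

We denote by $\mu_I$ the Radon product measure on $K^I$, by $\fB_I$ its measure
algebra, and by $[B]\in\fB_I$ the class of a measurable set $B$. By
Lemma~\ref{L:Supp}(ii), every class contains a Baire set. A map
$f\colon K^I\to K^I$ \emph{induces} an automorphism $\pi$ of $\fB_I$ if, for
every Baire set $B$, the set $f^{-1}[B]$ is measurable and
$[f^{-1}[B]]=\pi([B])$. We need the Baire realization theorem in the following
form, which is the case of the null ideal in the main result of~\cite{Graf};
see also \cite{Mah,ChII}.

\begin{theorem}\label{T:Baire}
Every automorphism of $\fB_I$ is induced by a Baire automorphism of~$K^I$.
\end{theorem}

We refer to \cite{Jech} for set theory. The least cardinality of a nonmeager
(resp., nonnull) set of reals is denoted by $\nonM$ (resp., $\nonN$). Both lie
between $\aleph_1$ and~$2^{\aleph_0}$. We call a cardinal $\theta$ \emph{ample}
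if $\nonN\leq\theta$ and there is a family of $\theta$ countable subsets of
$\theta$ such that every countable subset of $\theta$ is contained in one of
them. Thus $2^{\aleph_0}$ is ample, and $\aleph_1$ is ample in case
$\nonN=\aleph_1$.

\begin{lemma}\label{L:Ample}
If $\theta$ is ample and $|R|\leq\theta$, then $K^R$ has a subset of cardinality
at most $\theta$ that meets every Baire set of positive measure.
\end{lemma}

\begin{proof}
The rational translates, modulo~$1$, of a nonnull subset of $[0,1)$ form a set
of outer measure one. So, for every countable $J\subseteq R$, some subset of
$K^J$ of cardinality at most $\theta$ meets all Borel sets of positive measure.
Extend its members arbitrarily to points of $K^R$, and let $J$ range over a
cofinal family of at most $\theta$ countable subsets of $R$.
\end{proof}

\section{Families of sets with measurable unions}\label{S:Families}

If $f$ is universally measurable, then \emph{every} union of preimages of open
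sets under $f$ is universally measurable. In this section we show that this
property restricts the classes of those preimages. For $R\subseteq I$,
$B\subseteq K^I$, and $r\in K^R$, we denote by $B_r\subseteq K^{I\setminus R}$
the section of $B$ at $r$.

\begin{definition}
A subset of a power of $K$ is \emph{almost open} if it differs from an open set
by a null set. An element $b\in\fB_I$ is \emph{open over} a subset $R$ of $I$
if, for a Baire set $B$ with $[B]=b$, the section $B_r$ is almost open for
almost all $r\in K^R$.
\end{definition}

By Fubini's theorem, this does not depend on the choice of $B$.

\begin{lemma}\label{L:AlmOpen}
Let $P$ and $D$ be disjoint countable sets.
\begin{enumerate}
\item For every Borel set $A\subseteq K^P\times K^D$, the set of all $r\in K^P$
such that $A_r$ is almost open is Borel.
\item Let $A,G\subseteq K^D$ be Borel sets, with $G$ conull and $A$ not almost
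open. Then some sequence of points $t_n\in G\setminus A$ converges to a point
$t_\go\in G\cap A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(W_k)_{k<\go}$ be a base of $K^D$. The set
\[
A^*=\setm{(r,t)}{(\exists k)(t\in W_k\text{ and }\mu_D(W_k\setminus A_r)=0)}
\]
is Borel, and $A^*_r$ is the largest open set contained in $A_r$ up to a null
set. Hence $A_r$ is almost open if{f} $\mu_D(A_r\setminus A^*_r)=0$, which is a
Borel condition on $r$.

(ii) Let $U$ be the complement of the closure of $G\setminus A$. Then
$G\cap U\subseteq G\cap A$. The containment is proper, for otherwise $A$ would be
almost open. Any $t_\go\in(G\cap A)\setminus U$ is as required.
\end{proof}

We give the ordinal $\go+1$ its order topology. The following example is
folklore.

\begin{lemma}\label{L:NonMeas}
For any uncountable set $S$, the set
\[
E=\setm{s\in(\go+1)^S}{(\exists\xi\in S)(s(\xi)=\go)}
\]
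is not universally measurable.
\end{lemma}

\begin{proof}
Give each $n<\go$ the mass $2^{-n-1}$. This defines a measure of full support
on $\go+1$; consider its Radon power. By Lemma~\ref{L:Supp}(i), every compact set
of positive measure contains a set $\widehat{C}_0$, where
$C_0\subseteq(\go+1)^J$ has positive measure and $J$ is countable. Almost every
point of $C_0$ has only finite values. Extending such a point by the constant
$\go$ gives a point of $E$, while extending it by the constant $0$ gives a point
outside $E$. So both $E$ and its complement have inner measure zero.
\end{proof}

\begin{theorem}\label{T:Rigid}
Let $\theta$ be an ample cardinal. Let $\cB$ be a family of subsets of $K^I$ such
that the union of every subfamily of $\cB$ is universally measurable. Then there
is $R\subseteq I$, with $|R|\leq\theta$, such that $[B]$ is open over $R$ for
every $B\in\cB$.
\end{theorem}

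\begin{proof}
Suppose that there is no such $R$. We choose $B_\xi\in\cB$ and countable sets
$\Phi(\xi)\subseteq I$ by induction on $\xi<\theta^+$. The set
$R_\xi=\bigcup_{\eta<\xi}\Phi(\eta)$ has at most $\theta$ elements, so there is
$B_\xi\in\cB$ such that $[B_\xi]$ is not open over $R_\xi$. By
Lemma~\ref{L:Supp}(ii), there are a countable set $\Phi(\xi)$ and Borel sets
$A_\xi,G_\xi\subseteq K^{\Phi(\xi)}$, with $G_\xi$ conull, such that
\begin{equation}\label{Eq:Good}
B_\xi\cap\widehat{G}_\xi=\widehat{A}_\xi\cap\widehat{G}_\xi.
\end{equation}

\setcounter{claim}{0}
\begin{claim}\label{Cl:Free}
There are $R\subseteq I$ and $S_0\subseteq\theta^+$, with $|R|\leq\theta$ and
$|S_0|=\theta^+$, such that $\Phi(\xi)\cap R_\xi=\Phi(\xi)\cap R$ for all
$\xi\in S_0$. The sets $D_\xi=\Phi(\xi)\setminus R$, for $\xi\in S_0$, are then
pairwise disjoint.
\end{claim}

\begin{proof}[Proof of Claim]
As $\theta$ is uncountable, the ordinals of cofinality $\go_1$ form a stationary
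subset of $\theta^+$. For each such $\xi$, the countable set
$\Phi(\xi)\cap R_\xi$ is contained in $R_\beta$ for some $\beta<\xi$. By Fodor's
lemma, a single $\beta$ works for all $\xi$ in a stationary set $S_0$. Put
$R=R_\beta$. If $\eta<\xi$ in $S_0$, then $D_\eta\subseteq R_\xi$ whereas
$D_\xi\cap R_\xi=\varnothing$.
\end{proof}

For $\xi\in S_0$ and $r\in K^R$, denote by $A_{\xi,r}$ and $G_{\xi,r}$ the sections
of $A_\xi$ and $G_\xi$ at $r\res(\Phi(\xi)\cap R)$. These are Borel subsets of
$K^{D_\xi}$.

\begin{claim}\label{Cl:Root}
There are $r\in K^R$ and an uncountable $S\subseteq S_0$ such that, for all
$\xi\in S$, the set $G_{\xi,r}$ is conull and the set $A_{\xi,r}$ is not almost
open.
\end{claim}

\begin{proof}[Proof of Claim]
Let $H_\xi$ be the set of all $r\in K^R$ that satisfy both conditions for a given
$\xi\in S_0$. It is a Baire set, by Lemma~\ref{L:AlmOpen}(i). Suppose that it is
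null. Since $G_{\xi,r}$ is conull for almost all $r$, the set $A_{\xi,r}$ is then
almost open for almost all~$r$. As $\Phi(\xi)\cap R_\xi=\Phi(\xi)\cap R$, it
follows that $[B_\xi]=[\widehat{A}_\xi]$ is open over $R_\xi$, contrary to the
choice of $B_\xi$.

So each $H_\xi$ has positive measure, and thus meets the set given by
Lemma~\ref{L:Ample}. That set has at most $\theta$ elements, so one of them
belongs to $\theta^+$ many of the $H_\xi$.
\end{proof}

For each $\xi\in S$, apply Lemma~\ref{L:AlmOpen}(ii) to $A_{\xi,r}$ and
$G_{\xi,r}$. We obtain points $t^\xi_n\in G_{\xi,r}$, for $n\leq\go$, such that
$t^\xi_n\to t^\xi_\go$, and $t^\xi_n\in A_{\xi,r}$ if{f} $n=\go$. Fix $o\in K$.
By Claim~\ref{Cl:Free}, we can define a continuous map
$e\colon(\go+1)^S\to K^I$ by
\[
e(s)\res R=r,\qquad e(s)\res D_\xi=t^\xi_{s(\xi)}\quad\text{for }\xi\in S,
\]
and by giving $e(s)$ the value $o$ at all other coordinates. The range of $e$ is
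contained in $\widehat{G}_\xi$ for every $\xi\in S$. Hence, by~\eqref{Eq:Good},
$e(s)\in B_\xi$ if{f} $s(\xi)=\go$. So the preimage under $e$ of the universally
measurable set $\bigcup_{\xi\in S}B_\xi$ is the set $E$ of
Lemma~\ref{L:NonMeas}, a contradiction.
\end{proof}

\section{Conditioning the product measure}\label{S:Cond}

On $\go_1$, the supports $\Phi(\xi)$ could be the initial segments, and then they
could not be separated as in Section~\ref{S:Families}. We shall use the following
hypothesis instead:
\begin{quote}
(P)\quad No compact space with a Radon measure is the union of $\aleph_1$ null
sets.
\end{quote}
It follows from $\MA$. Indeed, the compact sets of positive measure, ordered by
inclusion, satisfy the countable chain condition. Those disjoint from a given
null set form a dense subset, and every filter has nonempty intersection.
Applying (P) to compact subsets of positive measure, we see that under (P), any
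union of $\aleph_1$ null sets has inner measure zero.

\begin{theorem}\label{T:Cond}
Assume \textup{(P)}. Let $\kappa$ be an uncountable cardinal and let
$A\subseteq K$ be a nowhere dense Borel set of positive measure. For each
$\xi<\go_1$, let $B_\xi\subseteq K^\kappa$ differ from $\setm{x}{x(\xi)\in A}$ by
a null set. Then $\bigcup_{\xi\in S}B_\xi$ is not universally measurable, for
some $S\subseteq\go_1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:Supp}(ii), there are conull Baire sets
$G_\xi\subseteq K^\kappa$ such that
\begin{equation}\label{Eq:GoodA}
x\in B_\xi\ \Longleftrightarrow\ x(\xi)\in A,\qquad\text{for all }x\in G_\xi.
\end{equation}
Put $a=\nu(A)$, so that $0<a<1$. Let $\nu_0$ and $\nu_1$ be the normalized
restrictions of $\nu$ to $K\setminus A$ and to $A$, respectively, and let $L_0$
and $L_1$ be their supports. As $A$ is nowhere dense, $L_0=K$.

For $\sigma\in\{0,1\}^\kappa$, let $\lambda_\sigma$ be the Radon product of the
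measures $\nu_{\sigma(i)}$ on $\prod_{i<\kappa}L_{\sigma(i)}$, viewed as a Radon
measure on $K^\kappa$. Let $\rho$ be the Radon product measure on
$\{0,1\}^\kappa$ for which each coordinate equals $1$ with probability $a$. Since
$\nu=(1-a)\nu_0+a\nu_1$, the equation
\begin{equation}\label{Eq:Mix}
\mu_\kappa(G)=\int\lambda_\sigma(G)\,d\rho(\sigma)
\end{equation}
holds for all Borel boxes determined by finitely many coordinates. By Dynkin's
lemma, it holds for all Baire sets $G$.

Denote by $\sigma^\xi$ the point obtained from $\sigma$ by giving the coordinate
$\xi$ the value~$1$. By~\eqref{Eq:Mix}, $\lambda_\sigma(G_\xi)=1$ for almost all
$\sigma$. The image of $\rho$ under $\sigma\mapsto\sigma^\xi$ is absolutely
continuous with respect to $\rho$, so also $\lambda_{\sigma^\xi}(G_\xi)=1$ for
almost all $\sigma$. Moreover, for each $\alpha<\go_1$, almost every $\sigma$
vanishes somewhere on $\go_1\setminus\alpha$. These are $\aleph_1$ conditions in
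all. By (P), there is $\sigma$ such that
\begin{equation}\label{Eq:sigma}
\lambda_\sigma(G_\xi)=\lambda_{\sigma^\xi}(G_\xi)=1,
\qquad\text{for all }\xi<\go_1,
\end{equation}
and the set $S=\setm{\xi<\go_1}{\sigma(\xi)=0}$ is uncountable. Put
$B=\bigcup_{\xi\in S}B_\xi$.

It follows from \eqref{Eq:GoodA} and \eqref{Eq:sigma} that, for all $\xi\in S$,
\[
\lambda_\sigma(B_\xi)=0\qquad\text{and}\qquad\lambda_{\sigma^\xi}(B_\xi)=1.
\]
By (P), the set $B$ has inner measure zero for $\lambda_\sigma$. Suppose that it is
$\lambda_\sigma$-measurable. Then some compact subset of
$\prod_{i<\kappa}L_{\sigma(i)}$ of positive $\lambda_\sigma$-measure is disjoint
from~$B$. By Lemma~\ref{L:Supp}(i), we may take it of the form
\[
C=C_0\times\prod_{i\in\kappa\setminus J}L_{\sigma(i)},
\qquad\text{with }J\text{ countable}.
\]
Pick $\xi\in S\setminus J$. The measures $\lambda_\sigma$ and
$\lambda_{\sigma^\xi}$ have the same marginal on $K^J$. Since
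$L_{\sigma(\xi)}=K$, both are carried by $\prod_{i<\kappa}L_{\sigma(i)}$. Hence
$\lambda_{\sigma^\xi}(C)=\lambda_\sigma(C)>0$. Therefore $C$ meets $B_\xi$, a
contradiction.
\end{proof}

\section{Truncating a Baire automorphism}\label{S:Trunc}

We now turn to the positive result. The following lemma comes
from~\cite{BaSh}; we include its short proof.

\begin{lemma}\label{L:Cover}
Assume that $\nonM=\aleph_1$. For any Borel probability measure on a compact
metrizable space, there is a family of at most $\aleph_1$ null Borel sets such
that every compact null set is contained in one of them.
\end{lemma}

\begin{proof}
Fix a countable base which contains $\varnothing$ and is closed under finite
unions. For each $n$, let $(U_{n,j})_{j<\go}$ enumerate, possibly with
repetitions, its members of measure less than $2^{-n}$. For $g\in\go^\go$, the set
\[
N_g=\bigcap_{k<\go}\bigcup_{n\geq k}U_{n,g(n)}
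\]
is null. If $C$ is a compact null set, then for every $n$ there is $j$ with
$C\subseteq U_{n,j}$. So the set of all $g$ such that $C\subseteq U_{n,g(n)}$ for
infinitely many $n$ is a dense $G_\delta$ in $\go^\go$. It is thus enough to let
$g$ range over a nonmeager set of cardinality $\aleph_1$.
\end{proof}

\begin{theorem}\label{T:Pos}
Assume that $\nonM=\aleph_1$, and let $\pi$ be an automorphism of $\fB_{\go_1}$.
Then there is a Borel automorphism $f$ of $K^{\go_1}$ such that
$[f^{-1}[B]]=\pi([B])$ for every Borel set $B$.
\end{theorem}

\begin{proof}
Put $X=K^{\go_1}$. By Theorem~\ref{T:Baire}, $\pi$ is induced by a Baire
automorphism $T$ of~$X$. Then $T^{-1}$ induces $\pi^{-1}$, and both maps send null
Baire sets to null Baire sets.

Each coordinate of $T$, and of $T^{-1}$, depends on countably many coordinates
only. Hence there is an unbounded set $\Gamma$ of infinite ordinals
$\alpha<\go_1$ such that both $T(x)\res\alpha$ and $T^{-1}(x)\res\alpha$ depend
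only on $x\res\alpha$. For $\alpha\in\Gamma$, the rule
$x\res\alpha\mapsto T(x)\res\alpha$ defines a Borel automorphism of $K^\alpha$. Its
product with the identity of $K^{\go_1\setminus\alpha}$ is the bijection
$T_\alpha$ of $X$ given by
\[
T_\alpha(x)(\xi)=
\begin{cases}
T(x)(\xi),&\text{if }\xi<\alpha,\\
x(\xi),&\text{if }\xi\geq\alpha.
\end{cases}
\]
As $K^\alpha$ has a countable base, every open subset of $X$ is a countable union
of open rectangles in $K^\alpha\times K^{\go_1\setminus\alpha}$. Therefore,
\emph{each $T_\alpha$ is a Borel automorphism of~$X$}.

Apply Lemma~\ref{L:Cover} to all the spaces $K^\gamma$, for
$\go\leq\gamma<\go_1$. We obtain null Baire sets $M_i\subseteq X$, for $i<\go_1$,
with the following property:
\begin{equation}\label{Eq:Swallow}
\text{for each compact null }C\subseteq K^\gamma,\text{ there is }i
\text{ such that }\widehat{C}\subseteq M_i.
\end{equation}
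Replacing $M_i$ by $\bigcup_{k\in\mathbb{Z}}T^k[M_i]$, we may assume that
$T[M_i]=M_i$. Choose a strictly increasing sequence $(\alpha_i)_{i<\go_1}$ in
$\Gamma$ such that each $M_i$ is determined by $\alpha_i$, and put
\[
Q_i=M_i\setminus\bigcup_{j<i}M_j.
\]
Singletons of $K^\go$ are null, so by~\eqref{Eq:Swallow} the sets $Q_i$ cover $X$.
They are pairwise disjoint null Baire sets. Each $Q_i$ is $T$-invariant and
determined by $\alpha_i$, whence $T_{\alpha_i}[Q_i]=Q_i$. So we can define a
bijection $f$ of $X$ by
\[
f(x)=T_{\alpha_i}(x),\qquad\text{for all }i<\go_1\text{ and }x\in Q_i.
\]

Let $C\subseteq X$ be closed. By Lemma~\ref{L:Supp}(i), there are an infinite
$\gamma<\go_1$ and compact sets $C_0\subseteq C_1\subseteq K^\gamma$ such that
$\widehat{C}_0\subseteq C\subseteq\widehat{C}_1$ and $C_1\setminus C_0$ is null. The
latter set is a countable union of compact sets. By~\eqref{Eq:Swallow}, there is
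$i<\go_1$ such that $\alpha_i\geq\gamma$ and
\[
\widehat{C}_1\setminus\widehat{C}_0\subseteq Y,
\qquad\text{where }Y=\bigcup_{j\leq i}Q_j.
\]
If $x\notin Y$, then $f(x)\notin Y$ and $f(x)\res\gamma=T(x)\res\gamma$, so
\[
f(x)\in C\ \Longleftrightarrow\ f(x)\in\widehat{C}_0
\ \Longleftrightarrow\ T(x)\in\widehat{C}_0.
\]
Consequently,
\[
f^{-1}[C]=\bigl(T^{-1}[\widehat{C}_0]\setminus Y\bigr)\cup
\bigcup_{j\leq i}\bigl(Q_j\cap T_{\alpha_j}^{-1}[C]\bigr).
\]
This is a countable union of Borel sets. As $Y$ is null, its class is
$\pi([\widehat{C}_0])=\pi([C])$.

The Borel sets $B$ for which $f^{-1}[B]$ is Borel and has class $\pi([B])$ form a
$\sigma$-algebra. It contains the closed sets, and hence all Borel sets. Finally,
$f^{-1}$ is obtained from $T^{-1}$ by the same construction, with the same $Q_i$
and $\alpha_i$. So it is Borel measurable as well.
\end{proof}

\section{Proof of the main theorem}\label{S:Main}

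We first define the involution. Choose a nonempty open set $V\subseteq K$ with
$\nu(V)<1/2$. Countable sets are null, so $K\setminus V$ has a compact subset of
measure greater than $1/2$ which misses a countable dense subset of $K$. This
compact set is nowhere dense. Choose in it a Borel subset $A$ with
$\nu(A)=\nu(V)$.

There is a measure-preserving Borel isomorphism from $V$ onto $A$. Together with
its inverse on $A$ and the identity outside $V\cup A$, it defines a
measure-preserving Borel involution $h$ of $K$ with $h^{-1}[V]=A$. The map
$x\mapsto h\circ x$ is a measure-preserving Baire automorphism of $K^\kappa$. We
denote by $\pi_\kappa$ the involution of $\fB_\kappa$ that it induces.

\begin{theorem}\label{T:Main}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item $\kappa>\theta$ for some ample cardinal $\theta$;
\item $\kappa$ is uncountable and \textup{(P)} holds.
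\end{enumerate}
Then no universally measurable map $K^\kappa\to K^\kappa$ induces $\pi_\kappa$.
\end{theorem}

\begin{proof}
Let $f$ be a universally measurable map that induces $\pi_\kappa$, and put
\[
B_\xi=\setm{x\in K^\kappa}{f(x)(\xi)\in V},\qquad\text{for }\xi<\kappa.
\]
Any union of sets $B_\xi$ is the preimage of an open set under $f$, so it is
universally measurable. Furthermore, $B_\xi$ differs from
$\setm{x}{x(\xi)\in A}$ by a null set. In case~(ii), this contradicts
Theorem~\ref{T:Cond}.

In case~(i), Theorem~\ref{T:Rigid} gives $R\subseteq\kappa$, with
$|R|\leq\theta$, over which all the $[B_\xi]$ are open. Pick
$\xi\in\kappa\setminus R$. Then the set
\[
A'=\setm{y\in K^{\kappa\setminus R}}{y(\xi)\in A}
\]
differs from an open set $U$ by a null set. As $A'$ has positive measure, $U$ is
nonempty. As $A'$ is nowhere dense, $U\setminus A'$ contains a nonempty open set.
So $U\setminus A'$ has positive measure, a contradiction.
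\end{proof}

Since $2^{\aleph_0}$ is ample and $\MA$ implies (P), Theorem~\ref{T:Main} yields
parts~(i) and~(ii) of the main theorem. Part~(iii) is Theorem~\ref{T:Pos}. The
Continuum Hypothesis implies that $\nonM=\aleph_1$, and both it and $\MA$ are
consistent relative to ZFC. Hence the existence of a Borel realization for
$\pi_{\go_1}$ is independent of ZFC.

\begin{corollary}\label{C:Main}
Assume the Continuum Hypothesis, or merely that $\nonM=\nonN=\aleph_1$. Then the
following are equivalent, for every infinite cardinal $\kappa$:
\begin{enumerate}
\item Every automorphism of $\fB_\kappa$ is induced by a Borel automorphism
of $K^\kappa$.
\item Every measure-preserving automorphism of $\fB_\kappa$ is induced by a Borel
measurable map.
\item The involution $\pi_\kappa$ is induced by a universally measurable map.
\item $\kappa\leq\aleph_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
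The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are obvious. As
$\nonN=\aleph_1$, the cardinal $\aleph_1$ is ample, so (iii)$\Rightarrow$(iv) holds
by Theorem~\ref{T:Main}. For $\kappa=\aleph_0$ the Baire sets are the Borel sets,
and (i) holds by Theorem~\ref{T:Baire}. For $\kappa=\aleph_1$ it holds by
Theorem~\ref{T:Pos}.
\end{proof}

Our methods leave the following question unanswered.

\begin{problem}
Is it provable in ZFC that some automorphism of $\fB_{\go_2}$ is induced by no
Borel automorphism of $K^{\go_2}$?
\end{problem}

By Theorem~\ref{T:Main}, a model in which every automorphism of $\fB_{\go_2}$ has
a Borel realization must satisfy both $\nonN\geq\aleph_2$ and the negation of (P).

\end{document}
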